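# A short proof of the Joyce–Song theorem on generalized Donaldson–Thomas invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joyce and Song defined rational numbers counting semistable sheaves on a Calabi–Yau 3-fold. They proved that these extend Thomas' invariants, obey a wall-crossing formula, and are constant in families. We give a short proof of this theorem. The main difficulty is to write a chart of the moduli stack as the critical locus of an invariant function. We extend the Dolbeault operator of an algebraic versal family arbitrarily to an ambient ball and take its Chern–Simons integral. Serre duality and Nakayama's lemma then show that this function has the right critical locus. No gauge fixing, convergence estimates or derived geometry are needed.

## 1. Introduction

Throughout, a *Calabi–Yau 3-fold* is a connected smooth complex projective 3-fold $X$ with trivial canonical bundle. Fix a very ample line bundle $\mathcal O_X(1)$, with Gieseker stability condition $\tau$, and a class $\alpha$ in the numerical Grothendieck group $K(X)$.

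When every semistable sheaf of class $\alpha$ is stable, Thomas [Th] defined an integer $DT^\alpha(\tau)$ as the degree of a virtual class. Joyce and Song [JS] defined rational numbers $\overline{DT}{}^\alpha(\tau)$ with no such restriction, and for more general stability conditions. Their main result is the following.

**Main Theorem** (Joyce–Song).

- **(a)** If there are no strictly semistable sheaves of class $\alpha$, then $\overline{DT}{}^\alpha(\tau)=DT^\alpha(\tau)$.
- **(b)** Under a change of stability condition, the invariants transform by the wall-crossing formula (3.3).
- **(c)** If $H^1(\mathcal O_X)=0$, then $\overline{DT}{}^\alpha(\tau)$ is unchanged by deformations of $(X,\mathcal O_X(1))$.

The precise statements are Corollaries 3.7, 3.4 and 3.8. Along the way we prove the Behrend function identities, the Lie algebra morphism and the stable pair formula [JS, Ths. 5.11, 5.14, 5.27]. The hypothesis $H^1(\mathcal O_X)=0$, which is a standing assumption in [JS], is used only for (c).

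Section 2 lists the results we quote. None of them is taken from [JS], and none concerns critical charts of the moduli stack. Section 3 states our results and deduces the Main Theorem from them. The proofs occupy §§4–8.

### 1.1. Sketch of the proof

Let $Z$ be an algebraic chart of the moduli stack at a sheaf $E$. Embed the germ of $Z$ in its Zariski tangent space $V$, with ideal $I$, and let $\mathfrak m$ be the ideal of the origin. Resolving the family over $Z$ by vector bundles gives a family of operators $D$ with $D^2=0$. Extend $D$ in any way to a ball in $V$, and let $f$ be its Chern–Simons integral.

The derivatives of $f$ are pairings with $D^2$, so they lie in $I$. Modulo $\mathfrak mI$, Serre duality identifies them with the components of the obstruction to extending the family. A versal family cannot be extended, so these components span $I/\mathfrak mI$. Hence $Z=\operatorname{Crit}(f)$ by Nakayama's lemma. Since the extension of $D$ is arbitrary, we may average it over a group to make $f$ invariant.

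This applies directly to a Quot scheme, so no slice is needed. The Behrend function identities follow by comparing two quotients of $V$ by $\mathbb C^*$. The stable pair formula is then a short computation in the Hall algebra of sheaves, and it reduces (c) to the deformation-invariance of a virtual class.

### 1.2. Relation to earlier work

The earlier proofs known to us obtain the potential $f$ in one of three ways.

- Joyce and Song [JS, §§8–9] reduce to vector bundles by spherical twists. They construct a Kuranishi space by elliptic analysis on Sobolev spaces, and compare gauge-theoretic, analytic and algebraic versal families equivariantly.
- Bussi [Bus] and Bu [Bu] start from the shifted symplectic structure of [PTVV] and the Darboux theorem of [BBBJ], and then use equivariant critical charts.
- Kontsevich and Soibelman [KS], Jiang [Ji] and Toda [To] use minimal $A_\infty$ or $L_\infty$ models. These require either convergence estimates or a theory of Milnor fibres for formal functions.

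Section 4 replaces each of these inputs and is our main contribution. Some of these approaches also treat other ground fields or motivic refinements, which we do not.

We have borrowed several ideas.

- The holomorphic Chern–Simons functional enters the subject through the work of Donaldson and Thomas; see [Th]. The closest precedent for §4 is due to Clemens [Cl]. He extends a family of smooth curves in the $C^\infty$ sense over an ambient polydisc and compares a gradient with the obstruction class in $I/\mathfrak mI$. He also treats vector bundles using Kuranishi theory. Dolbeault complexes of resolutions are used in [To].
- The $\mathbb C^*$-action in §5 comes from [KS, §4.4] and [JS, §10]. Our two quotients are dominated by a blow-up used in [JS, §10.2]. Pushing nearby cycles forward along proper maps of quotients is a standard device; see [DM], [Bu].
- Section 6 is Bridgeland's form [Br1] of Joyce's argument, included for completeness.
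- Section 7 adapts the construction of framed quiver moduli [ER] and the passage from pairs to complexes in [PT, §2] and [JS, §12.2]. We quote the general obstruction theory of [HT] in place of the one built in [JS, §§12.4–12.7].
- Identity (8.1) is of a kind used in [ER], [Br2] and [Mo]. It replaces the auxiliary abelian category and the second wall-crossing computation of [JS, §13].

## 2. Background material

Write $\mathfrak M=\coprod_\alpha\mathfrak M^\alpha$ for the stack of coherent sheaves on $X$, and $\hom$, $\operatorname{ext}^1$ for dimensions. By Serre duality the Euler form is
$$\bar\chi(E_1,E_2)=\hom(E_1,E_2)-\operatorname{ext}^1(E_1,E_2)+\operatorname{ext}^1(E_2,E_1)-\hom(E_2,E_1).\tag{2.1}$$
The Hilbert polynomial of $\alpha$ is $P_\alpha(n)=\bar\chi(\mathcal O_X(-n),\alpha)$.

### 2.1. Behrend functions and Milnor fibres

Behrend [Be, §1] attaches a constructible function $\nu_Z$ to each finite type $\mathbb C$-scheme $Z$. It is multiplicative on products. It satisfies $\nu_Y=(-1)^d\phi^*\nu_Z$ if $\phi:Y\to Z$ is smooth of relative dimension $d$, and this rule extends the definition to Artin stacks. We put $\nu=\nu_{\mathfrak M}$. Integrals $\int\cdots d\chi$ are weighted Euler characteristics.

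For a holomorphic function $f$ on a manifold $U$, let $m_f(v)$ be the Euler characteristic of the Milnor fibre at $v$. We use two facts.

First, if the analytic germs $(Z,z)$ and $(\operatorname{Crit}(f),v)$ are isomorphic, then by [Be, §1.2]
$$\nu_Z(z)=(-1)^{\dim U}\bigl(1-m_f(v)\bigr).\tag{2.2}$$

Second, nearby cycles commute with proper pushforward [Ve], [Di, Prop. 4.2.11]. Let $h$ be holomorphic on a neighbourhood $N$ of $0$ in a vector space, with $h(0)=0$. There is then a linear functional $\psi_h$ on analytically constructible functions on $N$ such that
$$\psi_h(\pi_*1)=\int_{\pi^{-1}(0)}m_{h\circ\pi}\,d\chi\tag{2.3}$$
for every proper holomorphic map $\pi$ from a manifold to $N$. Here $(\pi_*1)(y)=\chi(\pi^{-1}(y))$.

### 2.2. Hall algebras and the invariants $\overline{DT}{}^\alpha(\tau)$

Let $H$ be the motivic Hall algebra of [Br1], with rational coefficients. It is spanned by classes $[\mathfrak N\to\mathfrak M]$ of finite type stacks with affine stabilizers. These classes are additive on disjoint unions. They are unchanged by morphisms that are equivalences on groupoids of $\mathbb C$-points, and they agree for Zariski fibrations with the same base and fibres.

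The product $x*y$ parametrizes extensions with subsheaf from $x$ and quotient from $y$. The ring of scalars is $K(\mathrm{Var})_{\mathbb Q}$ with $\mathbb L=[\mathbb A^1]$ and all $\mathbb L^k-1$ inverted.

Let $\Lambda$ be the $\mathbb Q$-subalgebra of scalars generated by varieties, $\mathbb L^{-1}$ and all $[\mathbb P^k]^{-1}$. The virtual Poincaré polynomial $\chi_t$ sends scalars to $\mathbb Q(t)$. It has no pole at $t=-1$ on $\Lambda$, so it extends the Euler characteristic to $\chi:\Lambda\to\mathbb Q$.

Let $H_{\rm reg}\subset H$ be the $\Lambda$-span of the classes $[S\to\mathfrak M]$ with $S$ a variety. We call its elements *regular*. Let $\tilde L(X)$ have $\mathbb Q$-basis $\lambda^\alpha$ for $\alpha\in K(X)$, with commutative product and Lie bracket
$$\lambda^\alpha\lambda^\beta=(-1)^{\bar\chi(\alpha,\beta)}\lambda^{\alpha+\beta},\qquad[\lambda^\alpha,\lambda^\beta]=\bar\chi(\alpha,\beta)\,\lambda^\alpha\lambda^\beta .$$
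Define $\Phi:H_{\rm reg}\to\tilde L(X)$ by
$$\Phi\Bigl(\sum_ic_i\,[S_i\to\mathfrak M^{\alpha_i}]\Bigr)=\sum_i\chi(c_i)\Bigl(\int_{S_i}\nu\,d\chi\Bigr)\lambda^{\alpha_i}.\tag{2.4}$$
This is well defined, because it is the value at $t=-1$ of the map $[\mathfrak N\to\mathfrak M^\alpha]\mapsto\sum_kk\,\chi_t(\mathfrak N_{\nu=k})\lambda^\alpha$, which respects the relations of $H$.

For weak stability conditions we follow [J3]. The *permissible* ones include Gieseker and slope stability. For permissible $\tau$, let $\delta^\alpha(\tau)\in H$ be the class of the stack of $\tau$-semistable sheaves of class $\alpha$, and put
$$\epsilon^\alpha(\tau)=\sum_{\substack{\alpha_1+\dots+\alpha_l=\alpha\\ \tau(\alpha_i)=\tau(\alpha)}}\frac{(-1)^{l-1}}{l}\,\delta^{\alpha_1}(\tau)*\dots*\delta^{\alpha_l}(\tau).\tag{2.5}$$
In such sums $l\ge1$ and the $\alpha_i$ are classes of nonzero sheaves.

Joyce's Lie algebra $\mathrm{SF}^{\rm ind}_{\rm al}(\mathfrak M)$ maps to $H$, preserving commutators. It also maps to his space $\overline{\mathrm{SF}}(\mathfrak M,\chi,\mathbb Q)$. We need the following facts, which hold for any smooth projective variety and do not involve $\nu$.

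**Theorem 2.1** (Joyce).

**(a)** For $x\in\mathrm{SF}^{\rm ind}_{\rm al}(\mathfrak M)$ there are $c_i\in\Lambda$ and varieties $S_i\to\mathfrak M^{\alpha_i}$ such that $x$ has image $(\mathbb L-1)^{-1}\sum c_i[S_i]$ in $H$, and image $\sum\chi(c_i)[S_i\times B\mathbb C^*]$ in $\overline{\mathrm{SF}}(\mathfrak M,\chi,\mathbb Q)$.

**(b)** Formula (2.5) defines an element of $\mathrm{SF}^{\rm ind}_{\rm al}(\mathfrak M)$.

**(c)** Let $\tau,\tilde\tau$ be permissible weak stability conditions, both dominated by a third. Then
$$\epsilon^\alpha(\tilde\tau)=\sum_{\alpha_1+\dots+\alpha_l=\alpha}U(\alpha_1,\dots,\alpha_l;\tau,\tilde\tau)\,\epsilon^{\alpha_1}(\tau)*\dots*\epsilon^{\alpha_l}(\tau),$$
with finitely many nonzero terms, where the $U$ are the explicit rational numbers of [J4, §4.1]. The sum over the orderings of any given collection $\alpha_1,\dots,\alpha_l$ is formally a Lie polynomial.

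Part (a) is [J2, Cor. 5.11], applied in the space $\overline{\mathrm{SF}}(\mathfrak M,\Upsilon,\Lambda^\circ)$ of [J1, §6.3] with $\Lambda^\circ=\Lambda$, which maps to both targets. Part (b) is [J3, Th. 8.7], and (c) is [J4, Ths. 5.2, 5.4].

For $x\in(\mathbb L-1)^{-1}H_{\rm reg}$ put $\tilde\Psi(x)=\Phi((\mathbb L-1)x)$, and define
$$\tilde\Psi(\epsilon^\alpha(\tau))=-\overline{DT}{}^\alpha(\tau)\,\lambda^\alpha.\tag{2.6}$$
For $x$ as in (a), [JS, Def. 5.13] defines $\tilde\Psi(x)$ to be the right side of (2.4). So (2.6) gives exactly the invariants of [JS, Def. 5.15].

### 2.3. Virtual classes

**Theorem 2.2** ([Be, Th. 4.18]). If a projective scheme $P$ has a symmetric obstruction theory, then $\deg[P]^{\rm vir}=\int_P\nu_P\,d\chi$.

Let $\mathcal X\to B$ be a smooth projective family of Calabi–Yau 3-folds. The perfect complexes $I$ on its fibres with $\operatorname{Ext}^{<0}(I,I)=0$ and $\operatorname{Hom}(I,I)=\mathbb C$ form an algebraic space $\mathrm{Spl}$, locally of finite type over $B$ [Li].

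**Theorem 2.3** ([HT, §4], [BF1], [BF2]). Suppose $B$ is smooth, affine and connected. Let $P\subset\mathrm{Spl}$ be an open subspace which is projective over $B$ and carries a universal complex. Then $P/B$ has a perfect relative obstruction theory, whose restriction to each fibre $P_b$ is symmetric. The class $[P]^{\rm vir}\in A_{\dim B}(P)$ has Gysin pullback $[P_b]^{\rm vir}$ for every $b$.

The obstruction theory comes from truncating $R\mathrm{Hom}(I,I)$ to degrees 1 and 2. For complexes of arbitrary rank, see [HT, §4.4].

## 3. Statements of main results

### 3.1. Local description of the moduli stack

Let $G$ be a complex reductive group with maximal compact subgroup $G_c$. Let $Z$ be an affine $G$-scheme of finite type, $z\in Z$ a fixed point, and $V=T_zZ$. An equivariant splitting of $\mathfrak m_z\to\mathfrak m_z/\mathfrak m_z^2$ gives an equivariant morphism $u:Z\to V$ with $u(z)=0$ and $du_z=\mathrm{id}$.

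**Theorem 3.1.** Let $\mathcal E$ be a $G$-equivariant coherent sheaf on $X\times Z$, flat over $Z$, such that $Z\to\mathfrak M$ is smooth. Then there is a $G_c$-invariant holomorphic function $f$ near $0\in V$, with $f(0)=0$, such that $u$ is an isomorphism of analytic germs $(Z,z)\to(\operatorname{Crit}(f),0)$.

This plays the role of [JS, Ths. 5.3–5.5]. It is proved in §4.

### 3.2. Behrend function identities

**Theorem 3.2.** Let $E_1,E_2$ be coherent sheaves on $X$, and $E=E_1\oplus E_2$. Write $F_\xi$ for the extension with class $\xi$. Then
$$\nu(E)=(-1)^{\bar\chi(E_1,E_2)}\nu(E_1)\nu(E_2),\tag{3.1}$$
$$\int_{\mathbb P\operatorname{Ext}^1(E_2,E_1)}\bigl(\nu(F_\xi)-\nu(E)\bigr)\,d\chi=\int_{\mathbb P\operatorname{Ext}^1(E_1,E_2)}\bigl(\nu(F_\xi)-\nu(E)\bigr)\,d\chi.\tag{3.2}$$

Since $\chi(\mathbb PW)=\dim W$, this is [JS, Th. 5.11]. It is proved in §5.

### 3.3. The Lie algebra morphism and wall-crossing

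For $x,y\in H$ put $\{x,y\}=(x*y-y*x)/(\mathbb L-1)$. The next theorem is proved in §6.

**Theorem 3.3.** If $x,y$ are regular, then so are $x*y$ and $\{x,y\}$, and
$$\Phi(x*y)=\Phi(x)\Phi(y),\qquad\Phi(\{x,y\})=[\Phi(x),\Phi(y)].$$
Hence $(\mathbb L-1)^{-1}H_{\rm reg}$ is closed under commutators, and $\tilde\Psi$ is a Lie algebra morphism.

**Corollary 3.4.** For $\tau,\tilde\tau$ as in Theorem 2.1(c),
$$\overline{DT}{}^\alpha(\tilde\tau)=\sum_{\alpha_1+\dots+\alpha_l=\alpha}(-1)^{l-1+\sum_{i<j}\bar\chi(\alpha_i,\alpha_j)}\,U(\alpha_1,\dots,\alpha_l;\tau,\tilde\tau)\,T(\alpha_1,\dots,\alpha_l)\prod_{i=1}^l\overline{DT}{}^{\alpha_i}(\tau),\tag{3.3}$$
with finitely many nonzero terms, where
$$T(\alpha_1,\dots,\alpha_l)=2^{1-l}\sum_{\text{trees }\Gamma\text{ on }\{1,\dots,l\}}\ \prod_{\text{edges }i<j\text{ of }\Gamma}\bar\chi(\alpha_i,\alpha_j).$$

This is [JS, (5.13)], which is reindexed in [JS, Th. 5.18].

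*Proof.* Extend $T$ linearly to noncommutative polynomials in symbols $e_\beta$. Expand the bracket $w=[\cdots[e_{\alpha_1},e_{\alpha_2}],\dots,e_{\alpha_l}]$. Each letter $i\ge2$ goes either to the right of all earlier letters, or to their left with a minus sign.

Suppose a tree has $k_i$ edges from $i$ to earlier vertices. Its weight is then counted $\prod_{i\ge2}(1-(-1)^{k_i})$ times. As $\sum k_i=l-1$, this number is $2^{l-1}$ if all $k_i=1$, and zero otherwise. Hence
$$T(w)=\prod_{i\ge2}\bar\chi(\alpha_1+\dots+\alpha_{i-1},\alpha_i).$$

So $w$, evaluated on the $\lambda^{\alpha_i}$ in the Lie algebra $\tilde L(X)$, equals $T(w)\lambda^{\alpha_1}\cdots\lambda^{\alpha_l}$. Such brackets span the Lie polynomials in these letters. Applying $\tilde\Psi$ to Theorem 2.1(c) therefore gives (3.3). By multiplicativity of $\Phi$, each nonzero term of (3.3) comes from a nonzero term in Theorem 2.1(c). ∎

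### 3.4. Stable pairs and deformation-invariance

From now on $\tau$ is Gieseker stability. For a reduced Hilbert polynomial $p$, let $\mathcal A_p$ consist of $0$ and the semistable sheaves with reduced Hilbert polynomial $p$. It is an abelian subcategory of finite length, closed under extensions. In particular, $\epsilon^\alpha(\tau)=0$ if no sheaf of class $\alpha$ is semistable.

A *stable pair* is a morphism $s:\mathcal O_X(-n)\to E$, with $0\ne E\in\mathcal A_p$ for some $p$, which factors through no proper subobject of $E$ in $\mathcal A_p$. This is [JS, Def. 5.20]. Write $P^{\alpha,n}$ for the moduli space of stable pairs of class $\alpha$, and put
$$PI^{\alpha,n}=\int_{P^{\alpha,n}}\nu_{P^{\alpha,n}}\,d\chi.$$

If $H^1(\mathcal O_X)=0$ then $H^2(\mathcal O_X)=0$, so Chern characters span $H^{\rm even}(X;\mathbb Q)$ by the Lefschetz theorems. Riemann–Roch then embeds $K(X)$ in $H^{\rm even}(X;\mathbb Q)$. We set all invariants to zero on cohomology classes that are not classes of sheaves.

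**Theorem 3.5.** Let $\mathcal X\to B$ be a smooth projective family of Calabi–Yau 3-folds over a variety, with a relatively very ample line bundle. Fix a Hilbert polynomial, and let $n\gg0$.

**(a)** Stable pairs on the fibres with this Hilbert polynomial have a fine moduli scheme $P$, projective over $B$.

**(b)** Suppose $H^1(\mathcal O_{X_b})=0$ for all $b$. Let $\alpha_b\in H^{\rm even}(X_b;\mathbb Q)$ be a locally constant family of classes with this Hilbert polynomial, over a connected analytic open set $\Delta\subset B$. Then $PI^{\alpha_b,n}(X_b)$ is independent of $b\in\Delta$.

**Theorem 3.6.** For $\alpha$ the class of a nonzero sheaf and $n\gg0$,
$$PI^{\alpha,n}=\sum_{\substack{\alpha_1+\dots+\alpha_l=\alpha\\ \tau(\alpha_i)=\tau(\alpha)}}\frac{(-1)^l}{l!}\prod_{i=1}^l(-1)^{N_i}N_i\,\overline{DT}{}^{\alpha_i}(\tau),\tag{3.4}$$
where $N_i=\bar\chi([\mathcal O_X(-n)]-\alpha_1-\dots-\alpha_{i-1},\alpha_i)$. Only finitely many terms are nonzero.

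These are proved in §7 and §8. They give the remaining parts of the Main Theorem.

**Corollary 3.7.** If all semistable sheaves of class $\alpha$ are stable, then $\overline{DT}{}^\alpha(\tau)=DT^\alpha(\tau)$.

*Proof.* A nonzero term of (3.4) with $l\ge2$ would give a strictly semistable direct sum of class $\alpha$. So $PI^{\alpha,n}=(-1)^{N-1}N\,\overline{DT}{}^\alpha(\tau)$, where $N=P_\alpha(n)$.

On the other hand, $P^{\alpha,n}$ is smooth over the moduli scheme $M$ of stable sheaves, with fibres $\mathbb P^{N-1}$. So $PI^{\alpha,n}=(-1)^{N-1}N\int_M\nu_M\,d\chi$. Now apply Theorem 2.2. ∎

**Corollary 3.8.** In the situation of Theorem 3.5(b), the invariant $\overline{DT}{}^{\alpha_b}(\tau)$ of $X_b$ is independent of $b\in\Delta$.

*Proof.* The claim is local, so we may assume that the local system $H^{\rm even}(X_b;\mathbb Q)$ is trivial on $\Delta$. Hilbert polynomials and $\bar\chi$ are constant by Riemann–Roch.

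Fix $p$, of degree $d$, and consider classes with Hilbert polynomial $rp/d!$. We use induction on the positive integer $r$. The left side of (3.4) is constant by Theorem 3.5(b). The terms with $l\ge2$ are constant by induction. The remaining term is $\overline{DT}{}^{\alpha_b}(\tau)$ times a nonzero constant. ∎

## 4. The proof of Theorem 3.1

Write $Z=\operatorname{Spec}R$ and $E=\mathcal E_z$. Let $(\mathcal O,\mathfrak m)$ be the ring of convergent power series on $V$. Since $du_z=\mathrm{id}$, the map $u$ identifies the analytic local ring of $Z$ at $z$ with $\mathcal O/I$, where
$$I\subset\mathfrak m^2 .$$
Put $A_k=\mathcal O/(I+\mathfrak m^k)=R/\mathfrak m_z^k$. We must find an invariant $f\in\mathcal O$ whose partial derivatives generate $I$.

### 4.1. The Dolbeault algebra of a resolution

Choose a finite $G$-equivariant resolution $(F,\delta)$ of $\mathcal E$ by vector bundles on $X\times Z$. To obtain one, take a finite-dimensional $G$-stable space of sections generating a twist of $\mathcal E$, pass to the kernel, and repeat. The third kernel is flat over $Z$ with locally free fibres, so it is locally free. By flatness, $F$ remains a resolution after any base change on $Z$.

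Let $F_0$ be its restriction to $z$. Write $D=\bar\partial+\delta$ and $D_0=\bar\partial+\delta_0$ for the total Dolbeault differentials along $X$, with the Koszul sign rule. The differential graded algebra
$$\mathfrak g^j=\bigoplus_{p+q=j}A^{0,q}\bigl(X,\mathcal End^p(F_0)\bigr),\qquad d=[D_0,-],$$
has cohomology $\operatorname{Ext}^*(E,E)$.

Fix a holomorphic volume form $\Omega$. For $\xi\in\mathfrak g^3$ put $\operatorname{Tr}\xi=\int_X\operatorname{str}(\xi)\wedge\Omega$, where $\operatorname{str}$ is the supertrace. Then $\operatorname{Tr}$ vanishes on graded commutators and on $d\mathfrak g^2$. By Serre duality, $\operatorname{Tr}(\xi\zeta)$ induces a perfect pairing $H^1(\mathfrak g)\times H^2(\mathfrak g)\to\mathbb C$.

**Lemma 4.1.** Let $A$ be a local Artin $\mathbb C$-algebra, and let $a\in\mathfrak g^1\otimes\mathfrak m_A$ satisfy $(D_0+a)^2=0$. Then the complex of sheaves
$$\mathcal K=\bigl(\mathcal A^{0,*}(F_0)\otimes A,\ D_0+a\bigr)$$
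has cohomology only in degree 0. Moreover $\mathcal H^0(\mathcal K)$ is a flat deformation of $E$ over $A$, and its formation commutes with passing to quotients of $A$.

*Proof.* The terms of $\mathcal K$ are flat over $A$, and $\mathcal K\otimes_A\mathbb C$ is quasi-isomorphic to $E$ by Dolbeault's lemma. Let $M$ be a finite $A$-module. By induction on its length, $\mathcal K\otimes_AM$ has cohomology only in degree 0, and this cohomology is coherent.

So the functor $M\mapsto\mathcal H^0(\mathcal K\otimes_AM)$ is exact. Applying it to a free presentation of $M$ identifies it with $\mathcal H^0(\mathcal K)\otimes_AM$. This gives flatness and base change. The sheaf is algebraic by GAGA. ∎

For $A=\mathbb C[t]/(t^2)$ and $a=t\xi$, this deformation has class $[\xi]\in\operatorname{Ext}^1(E,E)$, up to a universal sign.

### 4.2. Extending the operator

**Lemma 4.2.** On a ball about $0\in V$ there is a $G_c$-equivariant family $a(v)\in\mathfrak g^1$, jointly smooth and holomorphic in $v$, with $a(0)=0$ and the following property. For each $k$, the image of its Taylor series in $\mathfrak g^1\otimes A_k$ satisfies $(D_0+a)^2=0$ and defines the deformation $\mathcal E\otimes_RA_k$.

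*Proof.* Take a finite affine cover $\{X_i\}$ of $X$, and a smooth partition of unity $\rho_i$ subordinate to it. On the affine scheme $X_i\times Z$, the identity of $F_0$ lifts to maps of graded bundles
$$\phi_i:F_0\otimes R\to F,\qquad\psi_i:F\to F_0\otimes R.$$
As $G$ is reductive, we may take these equivariant. Put $\phi=\sum\rho_i\phi_i$ and $\psi=\sum\rho_i\psi_i$, and define
$$g=\psi\phi=\sum_{i,j}\rho_j\rho_i\,\psi_j\phi_i,$$
$$b=\psi(D\phi-\phi D_0)=\sum_{i,j}\rho_j\bigl(\bar\partial\rho_i\cdot\psi_j\phi_i+\rho_i\,\psi_j(\delta\phi_i-\phi_i\delta_0)\bigr).$$
These are invariant elements of the *algebraic* tensor products $A^{0,0}(\mathcal End^0F_0)\otimes R$ and $\mathfrak g^1\otimes R$. Their values at $z$ are $1$ and $0$.

In particular, $g$ and $b$ involve only a finite-dimensional $G$-stable subspace $R'\subset R$. Lift $R'\to\mathcal O/I$ to a linear map $R'\to\mathcal O$, and average the lift over $G_c$. This turns $g,b$ into equivariant holomorphic families $\tilde g(v),\tilde b(v)$ on a ball. Since $X$ is compact and $\tilde g(0)=1$, the endomorphism $\tilde g(v)$ is invertible on a smaller ball. Set
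$$a=\tilde g^{-1}\tilde b.$$

Over $A_k$ the maps $\phi,\psi$ are isomorphisms, because they reduce to the identity modulo a nilpotent ideal. There $a=\phi^{-1}D\phi-D_0$. So $\phi$ identifies the complex of Lemma 4.1 with the Dolbeault complex of $F\otimes_RA_k$. ∎

### 4.3. The critical locus

Define
$$f(v)=\operatorname{Tr}\bigl(\tfrac12\,a\,da+\tfrac13\,a^3\bigr),\qquad\Theta=(D_0+a)^2=da+a^2 .$$
The function $f$ is holomorphic and $G_c$-invariant, and $f(0)=0$. Let $\partial_i$ be the coordinate derivatives on $V$. The properties of $\operatorname{Tr}$, and the Bianchi identity, give
$$\partial_if=\operatorname{Tr}(\partial_ia\cdot\Theta),\qquad d\Theta+[a,\Theta]=0.\tag{4.1}$$

Let $J\subset\mathcal O$ be the ideal generated by the $\partial_if$. By Lemma 4.2, $\Theta$ vanishes over every $A_k$. So $J\subset\bigcap_k(I+\mathfrak m^k)=I$, by Krull's intersection theorem.

Taking $k=2$ shows that the $\partial_ia(0)$ are cocycles, representing the Kodaira–Spencer classes of $\mathcal E$. As $Z\to\mathfrak M$ is smooth, *these classes span $H^1(\mathfrak g)$*.

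Suppose that $J\ne I$. By Nakayama's lemma there is an ideal $I'$ with
$$J+\mathfrak mI\subset I'\subset I,\qquad\dim I/I'=1.$$
By Krull's theorem we can choose $k$ with $I\not\subset I'+\mathfrak m^k$. Put $A'=\mathcal O/(I'+\mathfrak m^k)$. The kernel of $A'\to A_k$ is spanned by one element $\eta\ne0$, and $\mathfrak m\eta=0$.

Over $A'$ we have $\Theta=c\eta$ for some $c\in\mathfrak g^2$. Since $a(0)=0$ and $J\subset I'$, the equations (4.1) become
$$\operatorname{Tr}\bigl(\partial_ia(0)\,c\bigr)=0\ \text{ for all }i,\qquad dc=0.$$
By Serre duality, $c=de$ for some $e\in\mathfrak g^1$. Hence $(D_0+a-e\eta)^2=0$ over $A'$. By Lemma 4.1, the deformation $\mathcal E\otimes_RA_k$ extends over $A'$.

Since $Z\to\mathfrak M$ is smooth, the map $\operatorname{Spec}A_k\to Z$ now extends to $\operatorname{Spec}A'$. The resulting homomorphism $R\to A'$ kills $\mathfrak m_z^k$, so it gives a ring section $A_k\to A'$.

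Compare the composite $\mathcal O\to A_k\to A'$ with the projection $\mathcal O\to A'$. They agree modulo $\eta$, and $\mathfrak m\eta=0$, so they agree on $\mathfrak m^2$. But $I\subset\mathfrak m^2$ is killed by the first and not by the second. This contradiction proves $J=I$. ∎

## 5. The proof of Theorem 3.2

Choose $n$ such that both $E_i(n)$ are globally generated with no higher cohomology. Let
$$0\to K_i\to L_i\xrightarrow{p_i}E_i\to0,\qquad L_i=H^0(E_i(n))\otimes\mathcal O_X(-n),$$
be the evaluation sequences, and put $w_i=\operatorname{rank}L_i$. They define points $q_i\in Q_i=\operatorname{Quot}(L_i)$ and $q\in Q=\operatorname{Quot}(L_1\oplus L_2)$.

Near $q$, the scheme $Q$ is open in the vector bundle with fibres $\operatorname{Hom}(L_1\oplus L_2,F)$ over an open substack of $\mathfrak M$. So it is smooth over $\mathfrak M$ there, of relative dimension $(w_1+w_2)^2$. Similarly $Q_i$ is smooth over $\mathfrak M$ near $q_i$, of relative dimension $w_i^2$.

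Let $\mathbb C^*$ act on $Q$ by scaling $L_1$. It fixes $q$. The tangent space $V=\operatorname{Hom}(K_1\oplus K_2,E)$ splits as $V_0\oplus V_+\oplus V_-$, with weights $0,1,-1$, where
$$V_+=\operatorname{Hom}(K_2,E_1),\qquad V_-=\operatorname{Hom}(K_1,E_2).$$
There is an exact sequence
$$0\to\operatorname{Hom}(E_2,E_1)\to\operatorname{Hom}(L_2,E_1)\to V_+\to\operatorname{Ext}^1(E_2,E_1)\to0,\tag{5.1}$$
and a similar one for $V_-$. In both, the second term has dimension $w_1w_2$. Writing $d_\pm=\dim V_\pm$, we get $d_+-d_-=\bar\chi(E_1,E_2)$ from (2.1).

The action on $Q$ is linearized, so $q$ has an invariant affine neighbourhood $Z$ that is smooth over $\mathfrak M$. Theorem 3.1 gives $u:Z\to V$ and a $U(1)$-invariant function $f$.

### 5.1. Proof of equation (3.1)

A $\mathbb C^*$-invariant family of subsheaves of $L_1\oplus L_2$ is a direct sum. So the fixed subscheme of $Q$ is $Q_1\times Q_2$ near $q$. Under $u$ it corresponds to $\operatorname{Crit}(f)\cap V_0$. This equals $\operatorname{Crit}(f|_{V_0})$, because the derivatives of $f$ along $V_\pm$ have nonzero weight and so vanish on $V_0$.

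The circle acts on the Milnor fibre of $f$ at $0$, and the fixed locus is the Milnor fibre of $f|_{V_0}$. Hence
$$m_f(0)=m_{f|_{V_0}}(0).\tag{5.2}$$
By (2.2), $\nu_Q(q)=(-1)^{d_++d_-}\nu_{Q_1}(q_1)\nu_{Q_2}(q_2)$. As $(w_1+w_2)^2\equiv w_1^2+w_2^2\pmod2$, this is (3.1).

### 5.2. Proof of equation (3.2)

For $x\in V_+$, let $F_x$ be the quotient of $L_1\oplus L_2$ by
$$\{(l,k)\in L_1\oplus K_2:\ p_1(l)=x(k)\}.$$
It is an extension of $E_2$ by $E_1$. Up to sign, its class is the image of $x$ in (5.1).

These quotients define an equivariant morphism $j:V_+\to Q$ with $j(0)=q$, whose derivative at $0$ is the inclusion $V_+\subset V$. By equivariance it lands in $Z$. The degree $r$ part of $u\circ j$ takes values in weight $r$, so $u\circ j$ is linear, and therefore is the inclusion. By (2.2), for small $x\in V_+$,
$$\nu(F_x)-\nu(E)=(-1)^{(w_1+w_2)^2+\dim V}\bigl(m_f(0)-m_f(x)\bigr).\tag{5.3}$$
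The same holds on $V_-$.

Now put $N=V_0\times(V_+\otimes V_-)$, and define $\pi:V\to N$ by $\pi(v,x,y)=(v,x\otimes y)$. By invariance, each monomial of $f$ has equal degree in $x$ and $y$. It can therefore be written as a monomial in the coordinates of $v$ and the products $x_iy_j$. Choosing one such expression for each monomial gives $f=h\circ\pi$. The series $h$ converges near $0\in N$, by the Cauchy estimates for $f$.

Consider the manifolds
$$Y_+=\{x\ne0\}/\mathbb C^*,\qquad Y_-=\{y\ne0\}/\mathbb C^*.$$
The induced maps $\pi_\pm:Y_\pm\to N$ are proper, since $Y_\pm$ is closed in $\mathbb PV_\pm\times N$. Over a nonzero tensor, both fibres are a point or both are empty. Over the zero tensor, the fibres are $\mathbb PV_\pm$. So
$$\pi_{+*}1-\pi_{-*}1=(d_+-d_-)\,1_{V_0}.$$

Apply $\psi_h$ to this equation, using (2.3) for $\pi_\pm$ and for the inclusion of $V_0$. The quotient maps to $Y_\pm$ are submersions, so $m_{h\circ\pi_\pm}([x])=m_f(x)$ for small nonzero $x\in V_\pm$. Together with (5.2), this gives
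$$\int_{\mathbb PV_+}m_f\,d\chi-\int_{\mathbb PV_-}m_f\,d\chi=(d_+-d_-)\,m_f(0).$$
By (5.3), the function $\nu(F_x)-\nu(E)$ thus has the same integral over $\mathbb PV_+$ and $\mathbb PV_-$.

This function vanishes where $x$ maps to zero in (5.1). The rest of $\mathbb PV_+$ fibres over $\mathbb P\operatorname{Ext}^1(E_2,E_1)$ in affine spaces, on which the function is constant. So the integral over $\mathbb PV_+$ is the left side of (3.2). Likewise the integral over $\mathbb PV_-$ is the right side. ∎

## 6. The proof of Theorem 3.3

By linearity we may take $x=[S_1\to\mathfrak M^\alpha]$ and $y=[S_2\to\mathfrak M^\beta]$, where the varieties $S_i$ parametrize sheaves $E_i$. The fibre of the stack of extensions over $(E_1,E_2)$ is $[\operatorname{Ext}^1(E_2,E_1)/\operatorname{Hom}(E_2,E_1)]$, with trivial action.

Stratify $S_1\times S_2$ so that, on each stratum $S$, the groups $\operatorname{Hom}$ and $\operatorname{Ext}^1$ in both directions form vector bundles compatible with base change. Write $h,e$ for their ranks in the direction $(E_2,E_1)$, and $h',e'$ in the other direction. Let $\mathbb P_S,\mathbb P'_S$ be the projectivized $\operatorname{Ext}^1$ bundles.

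Separating split from nonsplit extensions gives, as in [Br1],
$$x*y=\sum_S\mathbb L^{-h}\bigl([S]+(\mathbb L-1)[\mathbb P_S]\bigr).$$
Here $S$ maps to $\mathfrak M$ by $E_1\oplus E_2$, and $\mathbb P_S$ by the universal extension. So $x*y$ is regular, and (3.1) gives $\Phi(x*y)=\Phi(x)\Phi(y)$.

Subtracting the same formula for $y*x$, we get
$$\{x,y\}=\sum_S\Bigl(\frac{\mathbb L^{-h}-\mathbb L^{-h'}}{\mathbb L-1}[S]+\mathbb L^{-h}[\mathbb P_S]-\mathbb L^{-h'}[\mathbb P'_S]\Bigr).$$
This is regular, and the first coefficient has Euler characteristic $h'-h$. Integrating over the fibres of $\mathbb P_S,\mathbb P'_S$ and using (3.2), we find
$$\Phi(\{x,y\})=\sum_S(h'-h+e-e')\int_S\nu(E_1\oplus E_2)\,d\chi\ \lambda^{\alpha+\beta}.$$
By (2.1) and (3.1), this equals $\bar\chi(\alpha,\beta)\Phi(x)\Phi(y)=[\Phi(x),\Phi(y)]$. ∎

## 7. The proof of Theorem 3.5

Write $L=\mathcal O(-n)$. We use the following observation twice. *If $(E,s)$ is stable, an endomorphism of $E$ that kills $s$ is zero.* Indeed, its kernel lies in $\mathcal A_p$ and contains the image of $s$.

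### 7.1. The moduli scheme of stable pairs

Part (a) goes back to Le Potier [LP]. We include a proof in families.

By [HL, §4.3], for $n\gg0$ the stack of semistable sheaves with the given Hilbert polynomial is $[R/\mathrm{GL}(W)]$. Here $R$ parametrizes semistable quotients $W\otimes L\to E$ inducing $W\cong H^0(E(n))$. It has a good quotient $M$, projective over $B$.

Pairs with arbitrary $s$ form the stack $[(R\times W)/\mathrm{GL}(W)]$. The scheme $R\times W$ is affine over $M$. Its algebra of invariants is $\mathcal O_M$, because scalars act trivially on $R$ and with weight one on $W$. So its GIT quotient for the character $\det$ is projective over $M$.

We apply the numerical criterion [Ki, Prop. 2.5]. A one-parameter subgroup grades $W$, and filters $E$ by the subsheaves $E_k$ generated by $W_{\ge k}$. By [HL, Lem. 4.4.3], it has a limit in $R\times W$ exactly when all $E_k$ lie in $\mathcal A_p$, $W_{\ge k}=H^0(E_k(n))$ for all $k$, and $s\in W_{\ge0}$.

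If $(E,s)$ is stable, these conditions force $W_{\ge0}=W$. So every nontrivial such subgroup pairs positively with $\det$. If instead $s$ factors through a proper subobject $E'\in\mathcal A_p$, give $H^0(E'(n))$ weight $0$ and a complement weight $-1$. This subgroup has a limit and pairs negatively with $\det$.

So the GIT semistable points are all GIT stable, and they are exactly the stable pairs. Their stabilizers are trivial by the observation above. By Luna's slice theorem the quotient map is a principal bundle, which proves (a).

### 7.2. Pairs as complexes

**Lemma 7.1.** Suppose $H^1(\mathcal O_{X_b})=0$ for all $b$. Then $(E,s)\mapsto I=\operatorname{Cone}(s)$ defines an open immersion $P\to\mathrm{Spl}$.

*Proof.* Consider the triangle $L\to E\to I\xrightarrow{\theta}L[1]$ on a fibre $X$. By Serre duality, $\operatorname{Ext}^i(E,L)=0$ for $i\le2$. Hence
$$\operatorname{Ext}^i(I,L[1])\cong H^i(\mathcal O_X)\quad\text{for }i\le1.\tag{7.1}$$
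This is $\mathbb C\theta$ for $i=0$, and zero for the other $i\le1$.

The map $\operatorname{Hom}(E,E)\to\operatorname{Hom}(L,E)$ is injective, so $\operatorname{Ext}^i(I,E)=0$ for $i\le0$. Thus $\operatorname{Ext}^i(I,I)$ injects into (7.1) for $i\le0$. So $I$ is a point of $\mathrm{Spl}$.

Let $I_A$ be a deformation of $I$ over a local Artin $B$-scheme $\operatorname{Spec}A$. By (7.1), a minimal free model of the perfect $A$-complex $R\mathrm{Hom}(I_A,L_A[1])$ has $A$ in degree 0, and nothing in degree 1 or in negative degrees. So $\theta$ lifts to a morphism $\theta_A$, uniquely up to a unit of $A$.

Complete $\theta_A$ to a triangle $L_A\to E_A\to I_A\to L_A[1]$. The derived restriction of $E_A$ to the closed point is $E$, so $E_A$ is a sheaf flat over $A$. Rescaling $\theta_A$ does not change the isomorphism class of the pair $L_A\to E_A$.

Thus deformations of the pair correspond bijectively to deformations of $I$, and $P\to\mathrm{Spl}$ is étale. The case $A=\mathbb C$ shows that it is injective on $\mathbb C$-points. So it is an open immersion. ∎

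### 7.3. Deformation-invariance

We must show that $b\mapsto PI^{\alpha_b,n}(X_b)$ is locally constant. A resolution of singularities of $B$ is a proper surjection, and hence a quotient map in the analytic topology. So we may assume that $B$ is smooth, affine and connected, of dimension $d$, and that $\Delta$ is a ball.

By Lemma 7.1, Theorem 2.3 applies to $P$. Chern characters are locally constant in flat families, so the pairs of class $\alpha_b$ form an open and closed subset $P^\alpha_\Delta$ of $P|_\Delta$. This subset is proper over $\Delta$.

Restrict the Borel–Moore class of $[P]^{\rm vir}$ to $P^\alpha_\Delta$, and push it forward to $H^{\rm BM}_{2d}(\Delta)=\mathbb Z$. Gysin pullback commutes with cycle classes and with proper pushforward [Fu, §§6.2, 19.2]. So this integer equals $\deg[P^{\alpha_b,n}]^{\rm vir}$ for every $b\in\Delta$. By Theorem 2.2, that degree is $PI^{\alpha_b,n}(X_b)$. ∎

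## 8. The proof of Theorem 3.6

Let $p=\tau(\alpha)$. We work in the subalgebra of $H$ graded by $0$ and the classes with reduced Hilbert polynomial $p$. We divide by the ideal of classes whose Hilbert polynomial has larger leading coefficient than $P_\alpha$.

The remaining sheaves in $\mathcal A_p$ form a bounded family. So all sums below are finite, and we can choose $n$ with $H^{>0}(E(n))=0$ for all these sheaves $E$. Put
$$\epsilon=\sum_\beta\epsilon^\beta(\tau),\qquad\delta=1+\sum_\beta\delta^\beta(\tau),\qquad\Pi=1+\sum_\beta[P^{\beta,n}\to\mathfrak M].$$
By (2.5), $\delta=e^\epsilon$.

Let $\sigma$ be the algebra automorphism which multiplies class $\beta$ by $\mathbb L^{P_\beta(n)}$. Then $\sigma(\delta)$ is the class of the stack of all $(E,s)$ with $E\in\mathcal A_p$ and $s\in H^0(E(n))$.

Each such $s$ factors through a smallest subobject $E'\subset E$ in $\mathcal A_p$. This is the only subobject through which $s$ factors and for which $(E',s)$ is stable or zero. So the stack of extensions defining $\Pi*\delta$ maps to the stack of all $(E,s)$ by an equivalence on $\mathbb C$-points. Hence
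$$\sigma(\delta)=\Pi*\delta.\tag{8.1}$$

Left and right multiplications commute, so
$$\Pi=e^{\sigma(\epsilon)}*e^{-\epsilon}=\sum_{l\ge0}\frac1{l!}\Bigl(\sum_\beta D_\beta\Bigr)^l(1),\qquad D_\beta(x)=\mathbb L^{P_\beta(n)}\epsilon^\beta*x-x*\epsilon^\beta.\tag{8.2}$$
In terms of the regular elements $\eta^\beta=(\mathbb L-1)\epsilon^\beta$, we have
$$D_\beta(x)=[\mathbb P^{P_\beta(n)-1}]\,\eta^\beta*x+\{\eta^\beta,x\}.$$

Let $x$ be regular of class $\gamma$, with $\Phi(x)=c\lambda^\gamma$. By Theorem 3.3 and (2.6), $D_\beta(x)$ is regular, and
$$\Phi(D_\beta x)=-(-1)^{\bar\chi(\gamma,\beta)}\,\bar\chi\bigl([\mathcal O_X(-n)]-\gamma,\beta\bigr)\,\overline{DT}{}^\beta(\tau)\,c\,\lambda^{\gamma+\beta}.$$
Starting from $\Phi(1)=\lambda^0$, we see from (8.2) that the coefficient of $\lambda^\alpha$ in $\Phi(\Pi)$ is $(-1)^{P_\alpha(n)}$ times the right side of (3.4).

Finally, $P^{\alpha,n}$ is open in a vector bundle of rank $P_\alpha(n)$ over an open substack of $\mathfrak M$. So the same coefficient equals
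$$\int_{P^{\alpha,n}}\nu\,d\chi=(-1)^{P_\alpha(n)}PI^{\alpha,n}.$$
This proves Theorem 3.6, and completes the proof of the Main Theorem. ∎
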